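\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cline}{\mathbb{C}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Yscr}{\mathcal{Y}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\avg}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Waves reachable by a floating object]
{The shallow water waves reachable by a floating object:
an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
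We study the linearized shallow water equations in a tank, coupled with a
body which floats at its center and is driven by a vertical force. Su and
Tucsnak proved by spectral methods that every symmetric state of class
$\Hscr^1$ can be reached from rest, in any time longer than the round trip
of a wave between the body and a wall. We give a short proof based on
d'Alembert's formula. A symmetric state is described by the water level at
the wall during one round trip. We join the signals describing the rest
state and the target by a line segment, and we read the force from Newton's
law. The argument yields an explicit control and determines the reachable
space exactly, in every positive time.
\end{abstract}
\maketitle

{\bf Key words.} Shallow water equations, floating body, reachable space,
d'Alembert's formula, flat output.

{\bf 2020 AMS subject classifications.} 93B03, 93C20, 35L05, 76B15.

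\section{Introduction}\label{sec_intro}

This note is concerned with the following question: which waves can be
produced, starting from still water, by pushing up and down on a body
floating at the center of a tank? For the linearized shallow water model,
Su and Tucsnak \cite[Theorem 1.2]{ST} showed that all sufficiently regular
symmetric waves can be produced. Our aim is to prove their theorem, in a
sharper form, by direct calculation. There are two preparatory steps:
\begin{itemize}
\item Describing each symmetric state by one function of one variable;
\item Checking that the dynamics acts on this function by translation.
\end{itemize}

The model is derived in \cite{ST} from the formulation of Lannes
\cite{Lannes}. Related control problems are treated in Vergara-Hermosilla
et al.\ \cite{VLW} and in Tucsnak and Xu \cite{TX}. The only proof of the
theorem known to us is the original one. It diagonalizes the generator,
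finds the asymptotics of the eigenvalues, and bounds from below the action
of the control on each normalized eigenvector. Ingham's theorem then gives
an observability inequality, and duality gives reachability. None of these
steps is needed below, and no result of \cite{ST} enters our proofs.

The method we use instead is well established. Parametrizing the motions of
a wave equation by advances and delays of one signal, a \emph{flat output},
appears in Mounier et al.\ \cite{MRFR} for a string carrying a mass, and in
Petit and Rouchon \cite{PR1,PR2} for heavy chains and moving water tanks.
The reduction of hyperbolic systems to neutral delay equations is developed
in Russell \cite{Russell}. Using a time window of the flat output as the
state is the idea behind the controller form of Woittennek and Rudolph
\cite{WR}, see also the survey of Gehring et al.\ \cite{GIDWR}. Our
contribution is to observe that the water level at the wall plays this role
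for the floating body, and that $\Hscr^1$ signals correspond exactly to
$L^2$ forces and to the regular symmetric states of \cite{ST}.

\subsection{Notation}

The tank is the interval $(-L,L)$ and the body lies above $[-l,l]$, where
$0<l<L$. The exterior region is $\Escr=(-L,-l)\cup(l,L)$. For a function
$f$ with traces at $\pm l$ we write
$$\jump{f}=f(l)-f(-l),\qquad \avg{f}=\tfrac12\big(f(l)+f(-l)\big).$$
The density, the gravity and the depth at rest are $\rho,g,h_0>0$. Two more
constants $\underline M,\underline\alpha>0$ depend on the body, and their
values play no role here. We set
$$c=\sqrt{gh_0},\qquad T=\frac{L-l}{c},\qquad
  \theta=\theta(x)=\frac{L-|x|}{c}\quad(x\in\Escr).$$
Thus $\theta(x)\in(0,T)$ is the travel time from $x$ to the nearest wall.
Functions are complex valued, and $\Hscr^k$ is the $L^2$-based Sobolev space
of order $k$.

\subsection{Main results}

The state is $z=[\,\zeta\ \ q\ \ p\ \ \delta\ \ \eta\,]^\intercal$. Here
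$\zeta$ and $q$ are the elevation and the discharge on $\Escr$, $p$ is the
mean discharge under the body (written $\avg{q_{\rm i}}$ in \cite{ST}), and
$\delta$, $\eta$ are the displacement and the velocity of the body. Under
the force $u$, the motion starting from rest obeys
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_t\zeta=-\partial_xq,\qquad
 \partial_tq=-c^2\partial_x\zeta\qquad(x\in\Escr),\\
&\dot p=-\frac{g}{2l\underline\alpha}\jump{\zeta},\qquad\dot\delta=\eta,\\
&\underline M\dot\eta=2\rho gl\big(\avg{\zeta}-\delta\big)+u,\\
&z(0)=0,
\end{aligned}\right.
\end{equation}
with the transmission and boundary conditions
\begin{equation}\label{bc}
\avg{q}=p,\qquad\jump{q}=-2l\eta,\qquad q(-L)=q(L)=0.
\end{equation}
The spaces of finite energy states, of regular states and of symmetric
states are
\begin{align*}
X&=\Big\{z\in L^2(\Escr)^2\times\cline^3\ \Big|\
   \int_\Escr\zeta\dd x+2l\delta=0\Big\},\\
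W&=\big\{z\in X\ \big|\ \zeta,q\in\Hscr^1(\Escr)
   \text{ and \eqref{bc} holds}\big\},\\
S&=\big\{z\in L^2(\Escr)^2\times\cline^3\ \big|\
   \zeta\text{ is even},\ q\text{ is odd},\ p=0\big\}.
\end{align*}
We call the condition defining $X$ the volume constraint. We give $W$ the
norm of $\Hscr^1(\Escr)^2\times\cline^3$, and $X$ the energy norm
$$\|z\|_X^2=\frac{\rho g}{2}\|\zeta\|_{L^2}^2+\frac{\rho}{2h_0}\|q\|_{L^2}^2
 +\rho l\underline\alpha|p|^2+\rho gl|\delta|^2
 +\frac{\underline M}{2}|\eta|^2.$$
A \emph{solution} on $[0,\tau]$ is a function
$z\in C([0,\tau];W)\cap\Hscr^1((0,\tau);X)$ with $z(0)=0$ which satisfies
the equations in \eqref{system} for almost every $t$. To keep the note
self-contained, we prove the well-posedness result that we need.

\begin{thm}\label{th_wp}
For every $\tau>0$ and $u\in L^2(0,\tau)$ there is exactly one solution $z$
on $[0,\tau]$. It takes its values in $W\cap S$ and satisfies
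\begin{equation}\label{energy}
\max_{0\leq t\leq\tau}\|z(t)\|_X
 \leq\sqrt{2\tau/\underline M}\;\|u\|_{L^2(0,\tau)}.
\end{equation}
\end{thm}

The input map is defined by $\Phi_\tau u=z(\tau)$. It agrees with the one in
\cite{ST}, see Remark \ref{rk_mild}. Its range, the \emph{reachable space},
carries the usual norm
$$\|w\|_{\Ran\Phi_\tau}
 =\inf\big\{\|u\|_{L^2(0,\tau)}\ \big|\ \Phi_\tau u=w\big\}.$$

\begin{thm}\label{th_main}
Let $\tau>2T=\frac{2(L-l)}{\sqrt{gh_0}}$. Then
\begin{equation}\label{incl}
(W\cap S)\subset\Ran\Phi_\tau\subset(X\cap S),
\end{equation}
and both embeddings are continuous and dense. Moreover, the first inclusion
is an equality.
\end{thm}

\begin{rmk}
Apart from the last sentence, this is \cite[Theorem 1.2]{ST}. The condition
$p=0$ is not displayed in the definition of $S$ in \cite{ST}, but it is
stated in Remark 1.3 there and is part of the space $X_{\rm sym}$ in which
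the theorem is proved. On $W$ it follows from the oddness of $q$. It matters
only for the density of the second inclusion, which would be false without
it, since $[\,0\ 0\ 1\ 0\ 0\,]^\intercal$ is orthogonal to all reachable
states.
\end{rmk}

\subsection{Organization of the paper}

Section \ref{sec_waves} expresses states and trajectories through travelling
waves and proves Theorem \ref{th_wp}. Section \ref{sec_reach} contains the
proof of Theorem \ref{th_main}. Short control times are discussed in Section
\ref{sec_concl}.

\section{Travelling waves and well-posedness of the linearized model}
\label{sec_waves}

In this section we apply d'Alembert's formula, first at a fixed time and
then along a trajectory.

\subsection{Symmetric states}

For $f\in\Hscr^1(-T,T)$, let $\Lambda f$ be the state with components
\begin{gather}
\zeta(x)=f(\theta)+f(-\theta),\qquad
q(x)=c\,\sgn(x)\big(f(\theta)-f(-\theta)\big),\label{fluid}\\
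p=0,\qquad\delta=-\frac cl\int_{-T}^Tf(s)\dd s,\qquad
\eta=-\frac cl\big(f(T)-f(-T)\big).\label{solid}
\end{gather}
Conversely, for any $z\in S$ there is exactly one $f\in L^2(-T,T)$
satisfying \eqref{fluid}. We call it the \emph{profile} of $z$. It is given
by
\begin{equation}\label{profile}
f(\pm s)=\frac12\Big(\zeta(L-cs)\pm\frac1c\,q(L-cs)\Big)\qquad(0<s<T).
\end{equation}

\begin{prop}\label{pr_states}
The map $\Lambda$ is an isomorphism from $\Hscr^1(-T,T)$ onto $W\cap S$.
\end{prop}

\begin{proof}
In \eqref{fluid}, $\zeta$ is even and $q$ is odd, so $\avg q=0=p$. Since
$\theta(\pm L)=0$ and $\theta(\pm l)=T$, we also have
$$q(\pm L)=0,\qquad\jump q=2c\big(f(T)-f(-T)\big)=-2l\eta,\qquad
 \int_\Escr\zeta\dd x=2c\int_{-T}^Tf\dd s=-2l\delta.$$
Hence $\Lambda$ maps into $W\cap S$. It is clearly bounded, and it is
injective by \eqref{profile}.

Let $z\in W\cap S$. Its profile $f$ is of class $\Hscr^1$ on $(-T,0)$ and on
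$(0,T)$, and the two traces at $0$ agree because $q(L)=0$. Thus
$f\in\Hscr^1(-T,T)$, with norm at most a constant times $\|z\|_W$. The
states $\Lambda f$ and $z$ have the same $\zeta$ and $q$. In $W$ these
determine $p$, $\eta$ and $\delta$, by \eqref{bc} and the volume constraint.
Therefore $\Lambda f=z$.
\end{proof}

\subsection{Trajectories starting from rest}

For $\tau>0$ we introduce the space of signals
$$\Yscr_\tau=\big\{y\in\Hscr^1(-T,\tau+T)\ \big|\
  y=0\text{ on }[-T,T]\big\}.$$
For $y\in\Yscr_\tau$ and $t\in[0,\tau]$, the \emph{window}
$y^t\in\Hscr^1(-T,T)$ is defined by $y^t(s)=y(t+s)$. We also define a
bounded operator $\Gamma:\Yscr_\tau\to L^2(0,\tau)$ by
\begin{multline}\label{force}
(\Gamma y)(t)=-\frac{\underline Mc}{l}\big(y'(t+T)-y'(t-T)\big)\\
 -2\rho gl\big(y(t+T)+y(t-T)\big)-2\rho gc\int_{t-T}^{t+T}y(s)\dd s.
\end{multline}

\begin{prop}\label{pr_traj}
For every $y\in\Yscr_\tau$, the function $z(t)=\Lambda y^t$ is a solution on
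$[0,\tau]$ with the control $u=\Gamma y$.
\end{prop}

\begin{proof}
We have $z(0)=0$ because $y^0=0$. The components of $z$ are $p=0$ and
\begin{gather*}
\zeta=y(t+\theta)+y(t-\theta),\qquad
q=c\,\sgn(x)\big(y(t+\theta)-y(t-\theta)\big),\\
\delta=-\frac cl\int_{t-T}^{t+T}y(s)\dd s,\qquad
\eta=-\frac cl\big(y(t+T)-y(t-T)\big).
\end{gather*}
By continuity of translations in $L^2$, the map $t\mapsto y^t$ is continuous
into $\Hscr^1(-T,T)$ and of class $C^1$ into $L^2(-T,T)$. Since also
$\eta\in\Hscr^1(0,\tau)$, the function $z$ has the required regularity.

From $\theta'(x)=-\sgn(x)/c$ we get
\begin{align*}
\partial_t\zeta&=y'(t+\theta)+y'(t-\theta)=-\partial_xq,\\
\partial_tq&=c\,\sgn(x)\big(y'(t+\theta)-y'(t-\theta)\big)
 =-c^2\partial_x\zeta.
\end{align*}
The equation for $p$ holds because $\jump\zeta=0$, and clearly
$\dot\delta=\eta$. Finally $\avg\zeta=y(t+T)+y(t-T)$, so \eqref{force} says
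that $\Gamma y=\underline M\dot\eta-2\rho gl(\avg\zeta-\delta)$. This is the
remaining equation of \eqref{system}.
\end{proof}

Note that $2y(t)=\zeta(t,L)$ is the water level at the wall.

\begin{proof}[Proof of Theorem \ref{th_wp}]
\emph{Existence.} By Propositions \ref{pr_states} and \ref{pr_traj}, a
solution with values in $W\cap S$ exists as soon as $u=\Gamma y$ for some
$y\in\Yscr_\tau$. We look for $y=Y'$, where $Y\in\Hscr^2(-T,\tau+T)$
vanishes on $[-T,T]$. With the notation
$$P_\pm Y=\frac{\underline Mc}{l}\,Y''\pm2\rho gl\,Y'+2\rho gc\,Y,$$
the equation $\Gamma y=u$ becomes
$$(P_+Y)(s)=(P_-Y)(s-2T)-u(s-T)\qquad(T<s<\tau+T).$$
We solve it successively on $[T,3T]$, $[3T,5T],\dots$, stopping at $\tau+T$.
On each interval the right side is an $L^2$ function which is already known.
We thus have a linear second order differential equation with constant
coefficients, and we take its $\Hscr^2$ solution for which $Y$ and $Y'$ are
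continuous at the left endpoint. Finitely many steps give the required $Y$.

\emph{Estimate and uniqueness.} Let $z$ be any solution. Since $q(\pm L)=0$,
we have $-\int_\Escr\partial_x(\zeta\bar q)\dd x=\jump{\zeta\bar q}$. Hence
\eqref{system} gives, for almost every $t$,
$$\frac{\rm d}{{\rm d}t}\|z\|_X^2
 =\rho g\re\Big(\jump{\zeta\bar q}-\jump\zeta\,\bar p
   +2l\avg\zeta\,\bar\eta\Big)+\re(u\bar\eta)=\re(u\bar\eta),$$
where we used $\jump{\zeta\bar q}=\jump\zeta\avg{\bar q}+\avg\zeta
\jump{\bar q}$ and \eqref{bc}. Let $N$ be the left side of \eqref{energy}.
Then $|\eta|\leq\sqrt{2/\underline M}\,N$, and integration in time yields
$N^2\leq\sqrt{2\tau/\underline M}\,N\|u\|_{L^2(0,\tau)}$. This proves
\eqref{energy}, and uniqueness follows by linearity.
\end{proof}

\begin{rmk}\label{rk_mild}
In \cite{ST} the system is written $\dot z=Az+Bu$, where $A$ has domain $W$,
and the input map is defined as $\int_0^\tau\mathbb T_{\tau-t}Bu(t)\dd t$,
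where $\mathbb T$ is the group generated by $A$. This is the same map as
ours. Indeed, if $z$ is the solution from Theorem \ref{th_wp}, then
$t\mapsto\mathbb T_{\tau-t}z(t)$ is absolutely continuous, with derivative
$\mathbb T_{\tau-t}(\dot z-Az)=\mathbb T_{\tau-t}Bu$. So the integral equals
$z(\tau)$.
\end{rmk}

\section{Reachability of the linearized system}\label{sec_reach}

The initial state prescribes the signal $y$ on $[-T,T]$, and the target
prescribes it on $[\tau-T,\tau+T]$. The condition $\tau>2T$ means exactly
that these two intervals are disjoint.

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $w\in W\cap S$ and let $f=\Lambda^{-1}w$, as given by Proposition
\ref{pr_states}. We set
\begin{equation}\label{plan}
y(s)=\begin{cases}
0,&-T\leq s\leq T,\\[1mm]
\dfrac{s-T}{\tau-2T}\,f(-T),&T\leq s\leq\tau-T,\\[3mm]
f(s-\tau),&\tau-T\leq s\leq\tau+T.
\end{cases}
\end{equation}
The three pieces agree at the junctions, so $y\in\Yscr_\tau$, and
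$y^\tau=f$. By Proposition \ref{pr_traj}, the control $u=\Gamma y$ satisfies
$\Phi_\tau u=\Lambda f=w$. The linear maps $w\mapsto f\mapsto y\mapsto u$
are bounded, so $W\cap S$ embeds continuously in $\Ran\Phi_\tau$.

By Theorem \ref{th_wp} we have $\Ran\Phi_\tau\subset W\cap S$. Hence the
first inclusion in \eqref{incl} is an equality, and in particular it is
dense. The second inclusion follows as well, and it is continuous by
\eqref{energy}.

It remains to see that $W\cap S$ is dense in $X\cap S$. Let $w\in X\cap S$
have profile $f$ and last component $\eta$. Choose $f_n\in\Hscr^1(-T,T)$
such that
\begin{equation}\label{approx}
f_n\to f\ \text{ in }L^2(-T,T),\qquad f_n(-T)=0,\qquad
f_n(T)=-\frac{l\eta}{c}.
\end{equation}
Such $f_n$ are obtained by adding test functions, which are dense in $L^2$,
to the affine function with these end values. The states
$\Lambda f_n\in W\cap S$ have the same components $p$ and $\eta$ as $w$, by
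\eqref{solid}. Their components $\zeta$ and $q$ converge in $L^2(\Escr)$ to
those of $w$, by \eqref{fluid}, and then so does $\delta$, by the volume
constraint. Thus $\Lambda f_n\to w$ in $X$.
\end{proof}

\section{Conclusions, comments and open questions}\label{sec_concl}

Formulas \eqref{profile}, \eqref{plan} and \eqref{force} give, in closed
form, a force producing any prescribed state of $W\cap S$. The same
description of the trajectories covers the times $\tau\leq2T$, which are not
considered in \cite{ST}, and shows that the condition on $\tau$ in Theorem
\ref{th_main} is sharp.

\begin{cor}
For $0<\tau\leq2T$ we have
\begin{equation}\label{short}
\Ran\Phi_\tau=\big\{\Lambda f\ \big|\ f\in\Hscr^1(-T,T),\
 f=0\text{ on }[-T,T-\tau]\big\}.
\end{equation}
Consequently, for $\tau>0$:
\begin{enumerate}
\item $\Ran\Phi_\tau$ contains $W\cap S$ if and only if $\tau>2T$;
\item $\Ran\Phi_\tau$ is dense in $X\cap S$ if and only if $\tau\geq2T$.
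\end{enumerate}
\end{cor}

\begin{proof}
The proof of Theorem \ref{th_wp} shows that $\Gamma$ is onto, so
$\Ran\Phi_\tau=\{\Lambda y^\tau\mid y\in\Yscr_\tau\}$. Let $\tau\leq2T$.
Every window $y^\tau$ vanishes on $[-T,T-\tau]$. Conversely, if
$f\in\Hscr^1(-T,T)$ vanishes there, then $f(\cdot-\tau)$, extended by zero
to the left, belongs to $\Yscr_\tau$. This proves \eqref{short}.

In view of Theorem \ref{th_main}, only $\tau\leq2T$ has to be considered in
(1) and (2). For such $\tau$, the state $\Lambda1$ with constant profile $1$
is not reachable, which gives (1). If $\tau<2T$, it is not even a limit of
reachable states, because the profile depends continuously in $L^2$ on the
state. If $\tau=2T$, the states $\Lambda f_n$ from \eqref{approx} are
reachable, since $f_n(-T)=0$. This gives (2).
\end{proof}

We have not addressed the question, raised in \cite{ST}, of the reachable
space when the body is off center. In that case d'Alembert's formula
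provides one signal for each wall, and the equation for $p$ couples the two
signals, so they can no longer be chosen freely as in \eqref{plan}. It would
also be interesting to know whether prescribing the water level at the wall
leads to a local version of Theorem \ref{th_main} for the nonlinear model.

\end{document}
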